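\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[bottom=3cm, top=3cm, left=3.2cm, right=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{prob}{Open problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Nd}{\mathcal N}

\title[Finite metric spaces and branching geodesics]{Finite metric spaces and branching geodesics in sub-Riemannian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

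\begin{abstract}
We characterize the finite metric spaces that embed isometrically in sub-Riemannian manifolds. The only obstruction is one of parity: for each point $p$, the graph of the pairs between which $p$ lies must be bipartite. When this holds, the space embeds in a Carnot group. As part of the proof, we determine all the finite patterns in which minimizing geodesics can branch and merge. Each of them is realized by strictly abnormal geodesics in a Carnot group, and by normal geodesics in a smooth structure of step two.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two minimizing geodesics branch when they share a segment and then separate. In a Riemannian manifold this never happens. At the other extreme, the spaces $\R^n$ with the sup norm contain an isometric copy of every finite metric space. Sub-Riemannian manifolds lie between these two cases, and our aim is to find out exactly where.

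The first branching sub-Riemannian geodesics were found by Mietton and Rizzi \cite{MR}. They are normal, and for this reason the structure cannot be real-analytic. The same paper describes the times at which a single normal geodesic can branch into other normal ones, and asks for a strictly abnormal example. This was provided by Rossi, Schiavoni Piazza and Socionovo \cite{RSS}, in real-analytic structures and in Carnot groups. Further examples in rank two are given in \cite{RST} and \cite[Theorem C]{CLN2}. In the opposite direction, Hakavuori and Le Donne proved that geodesics have no corners \cite{HL1}, and that their iterated blow-ups are lines \cite{HL2}.

These results leave open which configurations of geodesics can occur. The question matters for the synthetic approach to curvature, which motivated \cite{MR}, since there one may use only properties that can be read from the distance and the measure. Its basic form is the following: which finite metric spaces embed isometrically in a sub-Riemannian manifold? For Riemannian targets, where branching is an obstruction, see \cite{EK}.

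In this paper we give a complete answer (Theorem \ref{t:main}). Call a metric space \emph{two-sided} if, for every point $p$, the other points can be divided into two classes so that $d(q,p)+d(p,r)=d(q,r)$ happens only for $q$ and $r$ in different classes. Then \emph{a finite metric space embeds isometrically in a sub-Riemannian manifold if and only if it is two-sided, and in this case it embeds in a Carnot group}. In particular, Carnot groups have the same finite subsets as the class of all smooth sub-Riemannian manifolds. Moreover, no closed condition on the distances between finitely many points holds in all Carnot groups, unless it holds in all metric spaces.

\subsection{Branching and train tracks}

The right picture is that of a railway network, or train track in the sense of Thurston (cf.\ \cite{PH}). At a switch the rails are divided into two sides, and a train arriving from one side has to leave from the other. Sub-Riemannian geodesics obey this rule, as follows quickly from \cite{HL2}. Our main work is to show that they obey no other: any finite network, with any lengths, can be placed in a Carnot group so that the shortest routes become the minimizing geodesics, whenever all of them respect the switches (Theorem \ref{t:track}).

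The difficulty comes from the cycles of the network. Examples in Carnot groups are usually obtained by lifting from a polynomial structure, but the lift of a loop is in general not closed. We therefore draw the network in a Euclidean space, and divide the free nilpotent group of step $s$ by the relations that close its cycles. One must then show that these relations create no shortcuts. For this we use affine maps which send the whole network into a tree, and hence do not see the relations. A continuous family of such maps, given by the powers of linear forms, forces competitors to converge to a shortest route as $s\to\infty$. A finite family, adapted to this route, then forces them to coincide with it.

Two ingredients have earlier sources. The use of the integral of a square to force minimality goes back to \cite{Mon,LS}, and was developed in \cite{CJM,RSS}. Applying it to iterated primitives of a linear differential relation, as we do in Lemma \ref{l:weak}, is an idea found in the work of Cavallucci, Le Donne and Nicolussi Golo \cite{CLN1,CLN2}. The passage to the limit $s\to\infty$ is in the spirit of \cite{HaL,LZ}.

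\subsection{Rank and step}

No single Carnot group contains all two-sided spaces with four points (Remark \ref{r:odd}), so the group has to depend on the space. The groups we construct have large rank, and their step comes from a compactness argument which gives no bound.

\begin{prob}
Does every finite two-sided metric space embed isometrically in a Carnot group of rank two? Can the step be bounded independently of the space, if the rank is left free?
\end{prob}

\subsection*{Structure of the paper}
Section \ref{s:sr} collects the known facts that we use. In Section \ref{s:branch} we state the results and prove that two-sidedness is necessary. Section \ref{s:spline} contains a local minimality criterion for piecewise polynomial curves. The construction in Carnot groups is carried out in Section \ref{s:carnot}, and the one with normal geodesics in Section \ref{s:normal}.

\section{Sub-Riemannian geometry}\label{s:sr}

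We follow \cite{ABB}. A sub-Riemannian manifold is a connected smooth manifold $M$ with a bracket-generating family of smooth vector fields $X_1,\dots,X_m$, not necessarily independent. A curve is \emph{horizontal} if $\dot\gamma=\sum_i u_iX_i(\gamma)$ for some control $u\in L^2$. Its length $\ell(\gamma)$ is the least value of $\int|u|$ among its controls, and the distance $d$ is the infimum of the lengths. We always assume that $(M,d)$ is complete. Then any two points are joined by a \emph{minimizing geodesic}, by which we mean an isometric embedding of an interval.

A minimizing geodesic is \emph{normal} if it is the projection of a trajectory of the sub-Riemannian Hamiltonian, and \emph{strictly abnormal} otherwise. Normal geodesics are smooth. If the structure has step two, that is if the fields $X_i$ and $[X_i,X_j]$ span $TM$, then every minimizing geodesic is normal by the Goh conditions \cite{AS}, \cite[Chapter 12]{ABB}.

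\subsection{Carnot groups and signatures}

A \emph{Carnot group} is a simply connected Lie group $G$ with graded Lie algebra $V_1\oplus\dots\oplus V_s$ generated by $V_1$, endowed with the left-invariant structure given by a scalar product on $V_1$. For a Euclidean space $W$, let $\F_s(W)$ be the free Carnot group of step $s$ with first layer $W$.

Let $\sigma$ be a Lipschitz curve in an affine space with direction $W$. Its \emph{signature} $S_s(\sigma)\in\F_s(W)$ is the end-point of the horizontal curve with control $\dot\sigma$ that starts at the identity. It carries the same information as the iterated integrals of $\sigma$ of order at most $s$. We use the following classical properties, see \cite{Chen} and \cite[Chapter 7]{FV}.
\begin{itemize}
\item[(S1)] The signature does not depend on the parametrization. It turns concatenation into multiplication, and reversal into inversion.
\item[(S2)] An affine map $A$ induces a graded homomorphism of free Carnot groups, which sends $S_s(\sigma)$ to $S_s(A\sigma)$.
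\item[(S3)] Consider a quantity built from the coordinates of $\sigma$ by finitely many linear combinations, products, and integrations $F\mapsto\int_0^tF\,d\sigma_i$. For $s$ large enough, its final value depends only on $\sigma(0)$ and $S_s(\sigma)$.
\end{itemize}

\subsection{Blow-ups}

We need two results on tangent objects.

\begin{theorem}[{\cite{Bel}, \cite[Chapter 10]{ABB}}]\label{t:nilp}
For each $p\in M$ there are coordinates centered at $p$ and dilations $\delta_\varepsilon$ of $\R^n$ with the following properties. As $\varepsilon\to0$, the fields $\varepsilon(\delta_{1/\varepsilon})_*X_i$ converge in $C^\infty_{\mathrm{loc}}$ to complete bracket-generating fields $\widehat X_i$, which generate a nilpotent Lie algebra. The functions $\varepsilon^{-1}d(\delta_\varepsilon x,\delta_\varepsilon y)$ converge locally uniformly to the distance $\widehat d(x,y)$ defined by the $\widehat X_i$.
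\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{HL2}}]\label{t:HL}
Let $G$ be a Carnot group of step $s\geq2$, with dilations $\delta_\varepsilon$. Let $\gamma:(-T,T)\to G$ be a minimizing geodesic with $\gamma(0)=1$. If the curves $t\mapsto\delta_{1/\varepsilon}\gamma(\varepsilon t)$ converge locally uniformly along a sequence $\varepsilon\to0$, then the projection of the limit to $G/\exp(V_s)$ is a minimizing geodesic.
\end{theorem}

\section{Two-sided branching}\label{s:branch}

In a metric space, we say that $p$ lies \emph{between} $q$ and $r$ if $p\neq q,r$ and $d(q,p)+d(p,r)=d(q,r)$.

\begin{definition}
A metric space $X$ is \emph{two-sided} if, for every $p\in X$, the set $X\setminus\{p\}$ can be divided into two classes, possibly empty, so that $p$ never lies between two points of the same class.
\end{definition}

\begin{theorem}\label{t:main}
For a finite metric space $X$, the following are equivalent:
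\begin{itemize}
\item[(i)] $X$ embeds isometrically in a sub-Riemannian manifold;
\item[(ii)] $X$ is two-sided;
\item[(iii)] $X$ embeds isometrically in a Carnot group;
\item[(iv)] $X$ embeds isometrically in a smooth structure of step two on some $\R^n$.
\end{itemize}
\end{theorem}

We begin with the necessity of (ii).

\begin{proposition}\label{p:necessary}
Every sub-Riemannian manifold is two-sided.
\end{proposition}

\begin{proof}
Call \emph{odd star} a family of $1$-Lipschitz curves $\gamma_1,\dots,\gamma_k$ defined on $[0,T]$, with $T>0$, with $k$ odd and with a common origin, such that
\begin{equation}\label{eq:star}
d(\gamma_i(t),\gamma_{i+1}(t'))=t+t',\qquad \forall\, t,t'\in[0,T],\quad i\in\mathbb Z/k\mathbb Z.
\end{equation}
Two consecutive curves of a star form a minimizing geodesic. A graph with no odd cycle is bipartite. Hence, if two-sidedness fails at $p$, there is an odd cycle of points $q_1,\dots,q_k$ with $p$ between $q_i$ and $q_{i+1}$ for all $i$. Minimizing geodesics from $p$ to the $q_i$ then give an odd star. Let $u_i$ be their controls, with $|u_i|=1$.

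We first pass to a Carnot group. Along a sequence $\varepsilon\to0$, the controls $u_i(\varepsilon\,\cdot)$ converge weakly on $[0,1]$ to controls $\widehat u_i$ with $|\widehat u_i|\leq1$. By Theorem \ref{t:nilp}, the curves $\delta_{1/\varepsilon}\gamma_i(\varepsilon\,\cdot)$ converge to the corresponding trajectories of the fields $\widehat X_j$, and these satisfy \eqref{eq:star} for $\widehat d$. For large $s$, the fields $\widehat X_j$ integrate to a right action of $\F_s(\R^m)$ on $\R^n$. The orbit map of the origin preserves controls, so it is $1$-Lipschitz. Therefore the curves in $\F_s(\R^m)$ with controls $\widehat u_i$, starting at the identity, form an odd star.

Now take an odd star at the identity of a Carnot group of step $s\geq2$, and blow up all its curves along a common sequence. By Theorem \ref{t:HL}, the limits project to an odd star in a Carnot group of step $s-1$. By induction we obtain an odd star in a Euclidean space. There $\gamma_i(t)=tv_i$ for unit vectors with $v_{i+1}=-v_i$, which is impossible for odd $k$.
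\end{proof}

For the converse we prescribe the geodesics, and not only the distances.

\begin{definition}
A \emph{track} is a finite connected graph $\Gamma$ with positive edge lengths, in which the edges at each vertex are divided into two sides, $+$ and $-$, possibly empty. Multiple edges are allowed, but each edge has two distinct ends. We write $d_\Gamma$ for the length distance. A path is \emph{legal} if, at each vertex it crosses, it arrives and leaves on different sides. A pair of distinct vertices is \emph{legal} if all the shortest paths joining them are legal.

A \emph{realization} of $\Gamma$ in $M$ is an injective map $\Phi:\Gamma\to M$, horizontal and of unit speed on each edge, such that for every legal pair $a,b$ the minimizing geodesics from $\Phi(a)$ to $\Phi(b)$ are exactly the images of the shortest paths from $a$ to $b$.
\end{definition}

\begin{theorem}\label{t:track}
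Every track has a realization in a Carnot group, for which the minimizing geodesics joining legal pairs are strictly abnormal. It also has a realization in a smooth structure of step two on some $\R^n$, for which they are normal.
\end{theorem}

The two statements are proved in Sections \ref{s:carnot} and \ref{s:normal}, respectively.

\begin{proof}[Proof of Theorem \ref{t:main}]
Both (iii) and (iv) imply (i), which implies (ii) by Proposition \ref{p:necessary}. Assume (ii). Let $\Gamma$ be the complete graph on $X$, where the edge $pq$ has length $d(p,q)$ and its side at $p$ is the class of $q$. Then $d_\Gamma=d$ on $X$. If $q,p,r$ are consecutive vertices of a shortest path, then $p$ lies between $q$ and $r$. Hence all pairs are legal, and any realization of $\Gamma$ restricts to an isometric embedding of $X$.
\end{proof}

\begin{cor}
Let $Q$ be a continuous function of the mutual distances of $n$ points. If $Q\geq0$ for all $n$-tuples in all Carnot groups, then $Q\geq0$ for all $n$-tuples in all metric spaces.
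\end{cor}

\begin{proof}
In a finite metric space, add $\varepsilon>0$ to all non-zero distances. No point of the new space lies between two others, so it is two-sided. Apply Theorem \ref{t:main} and let $\varepsilon\to0$.
\end{proof}

\begin{remark}
Theorem \ref{t:track} covers every finite pattern of geodesics. Indeed, let $\Gamma$ be a finite connected graph embedded in $M$ by horizontal arcs. For each vertex $p$, choose an interior point on each edge at $p$, and define the sides by the classes of these points. Then all pairs of vertices with $d_\Gamma(a,b)=d(a,b)$ are legal.
\end{remark}

\begin{remark}\label{r:odd}
Let $k\geq3$ be odd. Take points $p$ and $q_i$, for $i\in\mathbb Z/k\mathbb Z$, with $d(p,q_i)=1$, $d(q_i,q_{i+1})=2$, and all other distances equal to $3/2$. This space embeds in no sub-Riemannian manifold, while each of its proper subsets embeds in a Carnot group. For $k=3$ it is the tripod. The tripod is a limit of two-sided spaces with four points, so by homogeneity and compactness no Carnot group contains all such spaces.
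\end{remark}

\section{Local minimality of splines}\label{s:spline}

By a \emph{spline} we mean a $C^1$ map on $\R$ which is piecewise polynomial, with finitely many pieces. Its derivative is locally Lipschitz.

Fix a real-valued spline $c$, an interval $[\alpha,\beta]$ with $\alpha<\beta$, and $\Lambda>0$. An \emph{$s$-competitor} is a $\Lambda$-Lipschitz curve $(\tau,y):[0,\ell]\to\R^2$, with $\ell\leq\Lambda$, having the same starting point and the same signature $S_s$ as the graph of $c$ over $[\alpha,\beta]$. In particular $\tau(0)=\alpha$ and $\tau(\ell)=\beta$. Its \emph{deviation} is
\[
D(t)=y(t)-c(\tau(t)).
\]
We show that $D$ is very small, in a weak sense, when $\tau$ is almost increasing. Constants denoted by $C$ may change from line to line, and never depend on the competitor.

\begin{lemma}\label{l:weak}
There is an integer $k_0$ such that, for every $N\geq1$, there exist $s$ and $C$ with the following property. If $0<\rho\leq\min(1,\beta-\alpha)$ and an $s$-competitor satisfies $\int\max(-\dot\tau,0)\,dt\leq\rho$, then
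\[
\left|\int_0^\ell\chi(\tau)D\,d\tau\right|\leq C\rho^N\|\chi\|_{C^{N+k_0}},\qquad\forall\,\chi\in C_c^\infty(\R).
\]
\end{lemma}

\begin{proof}
The function $\tau$ takes values in $[\alpha-\rho,\beta+\rho]\subset I=[\alpha-1,\beta+1]$. Let $\mu$ be the image under $\tau$ of the signed measure $y\dot\tau\,dt$, and let $\mu_0=c\,1_{[\alpha,\beta]}\,d\theta$. The integral to estimate is $\langle\mu-\mu_0,\chi\rangle$. By (S3), taking $s$ large, we may assume that $\mu-\mu_0$ vanishes on the polynomials of any fixed degree.

Let $r$ exceed the degrees of the pieces of $c$. Let $q$ be a monic polynomial with zeros of order $r$ at $\alpha$, at $\beta$ and at the break points of $c$ in between, and with no other complex zeros. Then $\mathcal L=q\,\partial^r$ satisfies $\mathcal L\mu_0=0$ in the sense of distributions. Write $\mathcal L=\sum_{i=0}^r\partial^i\circ p_i$ with polynomials $p_i$, and set
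\[
K(\theta,\theta')=\sum_{i=0}^r\frac{(\theta-\theta')^{N+1+r-i}}{(N+1+r-i)!}\,p_i(\theta'),\qquad
G(\theta)=\int_{\theta'\leq\theta}K(\theta,\theta')\,d\mu(\theta').
\]
Thus $G$ is the primitive of order $N+r+2$ of $\mathcal L\mu$ which vanishes near $-\infty$, and $|G^{(N+1)}|\leq C$ on $I$. The same formula with $\mu_0$ in place of $\mu$ gives zero. Since $K$ is a polynomial, it follows that $G$ vanishes also for $\theta>\beta+\rho$. So $G$ is supported in $[\alpha-\rho,\beta+\rho]$.

Consider now the analogue of $G$ in which the integration is ordered by time:
\[
F(t)=\int_0^tK(\tau(t),\tau(t'))\,y(t')\,d\tau(t').
\]
Along the graph of $c$ this function is zero. By (S3), for large $s$ every $s$-competitor therefore satisfies $\int_0^\ell F^2\,d\tau=0$. The integrals defining $F(t)$ and $G(\tau(t))$ differ only on the times $t'$ which are ordered with respect to $t$ differently than $\tau(t')$ is with respect to $\tau(t)$. For these times $|\tau(t)-\tau(t')|\leq\rho$, and so $|F-G(\tau)|\leq C\rho^{N+1}$. Consequently
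\[
\int_\alpha^\beta G^2\,d\theta=\int_0^\ell\big(G(\tau)^2-F^2\big)\,d\tau\leq C\rho^{N+1}\big(\|G\|_\infty+\rho^{N+1}\big).
\]
Every point of the support of $G$ lies within distance $\rho$ of a subinterval of $[\alpha,\beta]$ of length $\rho$. On the $\rho$-neighborhood of this subinterval, $G$ differs by at most $C\rho^{N+1}$ from a polynomial of degree $N$. By the equivalence of norms on such polynomials, and by scaling,
\[
\|G\|_\infty^2\leq\frac C\rho\int_\alpha^\beta G^2\,d\theta+C\rho^{2N+2}.
\]
The last two inequalities give $\|G\|_\infty\leq C\rho^N$.

Finally, let $\Psi$ be the $r$-fold primitive of $\chi$ from $\alpha$. Write $\Psi=q\psi+H$, where $H$ is the Hermite interpolation polynomial of $\Psi$ at the zeros of $q$, so that $\deg H<\deg q$. The function $\psi$ is an iterated divided difference of $\Psi$, hence $\|\psi\|_{C^j(I)}\leq C_j\|\Psi\|_{C^{j+\deg q}(I)}$ for all $j$. Since $\chi=(q\psi)^{(r)}+H^{(r)}$, we obtain
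\[
|\langle\mu-\mu_0,\chi\rangle|=|\langle\mathcal L\mu,\psi\rangle|=\left|\int G\,\psi^{(N+r+2)}\,d\theta\right|\leq C\rho^N\|\chi\|_{C^{N+2+\deg q}}.
\]
We can take $k_0=2+\deg q$.
\end{proof}

\begin{lemma}\label{l:strong}
For every $\kappa>0$ there exist $s$, $C$ and $\delta_0>0$ with the following property. If $0<\delta\leq\delta_0$ and an $s$-competitor satisfies $|\{\dot\tau<\kappa\}|\leq\delta$, then
\[
\|D\|_{L^1}\leq C\delta^2+C\delta^{2/3}\|\dot D\|_{L^1}.
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{l:weak} with $N=2k_0+8$ and $\rho=\Lambda\delta$. Set $h=\delta^{2/3}$, and choose $\delta_0$ so that $h$ and $\rho/h$ are small. Fix a smooth probability density $\eta$ supported in $[-1,1]$. Given $t\in[0,\ell]$, pick $\theta\in[\alpha+h,\beta-h]$ with $|\tau(t)-\theta|\leq2h$, and let $\chi=h^{-1}\eta((\cdot-\theta)/h)$. Then
\[
\int\chi(\tau)\,d\tau=1,\qquad\int\chi(\tau)|\dot\tau|\,dt\leq1+2\rho\max\chi\leq2,
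\]
and Lemma \ref{l:weak} gives $|\int\chi(\tau)D\,d\tau|\leq C\delta^Nh^{-N-k_0-1}=C\delta^2$. Moreover
\[
|\tau(t')-\tau(t)|\geq\kappa|t'-t|-(\kappa+\Lambda)\delta,
\]
so that $\chi(\tau(t'))=0$ unless $|t'-t|\leq Ch$. Comparing $D(t)$ with its average against $\chi(\tau)\,d\tau$, we find
\[
|D(t)|\leq C\delta^2+2\int_{|t'-t|\leq Ch}|\dot D(t')|\,dt'.
\]
It remains to integrate in $t$.
\end{proof}

We apply this to a curve which is cut out by finitely many planar graphs. Let $\A$ be a Euclidean affine space, let $\vartheta:\A\to\R$ be affine, and let $\gamma:\R\to\A$ be a spline with $\vartheta(\gamma(\theta))=\theta$. Denote by $T=\gamma'/|\gamma'|$ its unit tangent. Fix $\theta_0<\theta_1$, and a compact interval $J$ containing them in its interior. Assume that we are given finitely many affine maps $A_j=(\tau_j,y_j):\A\to\R^2$ and splines $c_j$ such that, setting $D_j=y_j-c_j\circ\tau_j$:
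\begin{itemize}
\item[(a)] $(\tau_j\circ\gamma)'>0$ on $J$, and $D_j\circ\gamma=0$;
\item[(b)] on each bounded subset of $\A$ it holds $|z-\gamma(\vartheta(z))|\leq C\sum_j|D_j(z)|$.
\end{itemize}

\begin{proposition}\label{p:local}
Let $\bar\gamma=\gamma|_{[\theta_0,\theta_1]}$. There exist $s$ and $\varepsilon>0$ with the following property. Let $\sigma:[0,\ell]\to\vartheta^{-1}(J)$ be a unit-speed curve with the same end-points as $\bar\gamma$. Assume that $\ell\leq\ell(\bar\gamma)$, that $S_s(A_j\sigma)=S_s(A_j\bar\gamma)$ for all $j$, and that
\[
E=\int_0^\ell|\dot\sigma-T(\vartheta(\sigma))|^2\,dt<\varepsilon.
\]
Then $\sigma$ is the unit-speed parametrization of $\bar\gamma$.
\end{proposition}

\begin{proof}
Write $\theta(t)=\vartheta(\sigma(t))$ and $e=\sigma-\gamma(\theta)$. The function $e$ vanishes at both ends, and $T$ is Lipschitz on $J$. Integrating by parts,
\[
\int_0^\ell\langle T(\theta),\dot\sigma\rangle\,dt=\int_0^\ell|\gamma'(\theta)|\,\dot\theta\,dt+\int_0^\ell\langle T(\theta),\dot e\rangle\,dt\geq\ell(\bar\gamma)-C\|e\|_{L^1}.
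\]
The left-hand side equals $\ell-E/2$, so that
\begin{equation}\label{eq:E}
E\leq C\|e\|_{L^1}.
\end{equation}

Suppose that $E>0$. By (a), there is $\kappa>0$ with $d\tau_j(T)\geq2\kappa$ on $J$. By Chebyshev's inequality, the set where $\frac d{dt}\tau_j(\sigma)<\kappa$ has measure at most $CE$. Furthermore, $dD_j$ is Lipschitz on bounded sets, and at the point $\gamma(\theta)$ it vanishes on $T(\theta)$. Hence
\[
\left|\tfrac d{dt}D_j(\sigma)\right|\leq C|e|+C|\dot\sigma-T(\theta)|.
\]
Each $A_j\bar\gamma$ parametrizes an arc of the graph of $c_j$, and $A_j\sigma$ is an $s$-competitor for it. Lemma \ref{l:strong} with $\delta=CE$, together with (b), yields
\[
\|e\|_{L^1}\leq CE^2+CE^{2/3}\big(\|e\|_{L^1}+E^{1/2}\big).
\]
For small $\varepsilon$ this gives $\|e\|_{L^1}\leq CE^{7/6}$, which contradicts \eqref{eq:E} after reducing $\varepsilon$ further. Thus $E=0$, that is $\dot\sigma=T(\vartheta(\sigma))$. The unit-speed parametrization of $\bar\gamma$ solves the same equation, whose right-hand side is Lipschitz, and we conclude by uniqueness.
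\end{proof}

\section{Prescribed branching in Carnot groups}\label{s:carnot}

In this section we prove the first statement of Theorem \ref{t:track}. Fix a track $\Gamma$ with at least one edge.

\subsection{Drawing the track}\label{s:draw}

We introduce an auxiliary graph, whose vertices and edges are called \emph{nodes} and \emph{links}. Each vertex $p$ of $\Gamma$ gives two nodes $p^+$ and $p^-$. Each edge $e$ gives five more nodes $w_1,\dots,w_5$. If $e$ joins the side $\epsilon$ of $p$ to the side $\epsilon'$ of $q$, its \emph{string} is the sequence
\begin{equation}\label{eq:string}
p^{-\epsilon},\ p^{\epsilon},\ w_1,\ w_2,\ w_3,\ w_4,\ w_5,\ q^{\epsilon'},\ q^{-\epsilon'},
\end{equation}
considered up to reversal. Two nodes are linked if they are consecutive in a string. A \emph{triple} consists of three consecutive nodes of a string.

Let $\Nd$ be the set of nodes. We identify it with the canonical basis of $\R^\Nd$, with coordinates $(x_v)_{v\in\Nd}$. To a triple $(v,v',v'')$ we associate the parabola
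\begin{equation}\label{eq:parabola}
P(t)=\tfrac12(1-t)^2\,v+\left(\tfrac12+t-t^2\right)v'+\tfrac12t^2\,v'',\qquad t\in\R.
\end{equation}
This is the usual quadratic B-spline. Reversing the triple changes $t$ into $1-t$, and $P(0)$, $P(1)$ are the midpoints of the two links. Since $t=x_{v''}-x_v+\frac12$ along $P$, the parabola is a smooth algebraic curve.

For $t\neq0,1$, the non-zero coordinates of $P(t)$ are either $\{v,v',v''\}$ or $\{v,v''\}$. The auxiliary graph has no cycles of length three or four, so both sets determine the triple, and neither is a link. Hence distinct parabolas meet only at midpoints of links. It follows that the arcs $P([0,1])$ form a homeomorphic copy of $\Gamma$, in which the vertex $p$ is $(p^++p^-)/2$ and each edge consists of seven arcs. The union $Z$ of the full parabolas consists of $\Gamma$ and of finitely many unbounded rays, which meet $\Gamma$ and each other only at their origins.

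Choose $m\geq2$ such that $Z$ is the common zero set of some polynomials of degree at most $m$. Let $\iota$ be the Veronese map on $\R^\Nd$, whose components are all the monomials of degrees $1,\dots,m$. Every polynomial $Q$ of degree at most $m$ can be written as $\widehat Q\circ\iota$ for a unique affine function $\widehat Q$. We denote by $x(z)\in\R^\Nd$ the components of degree one of a point $z$. Let $\A$ be the affine span of $\iota(Z)$, and let $W$ be its direction. If $Q$ vanishes on $Z$ then $\widehat Q$ vanishes on $\A$. Therefore
\begin{equation}\label{eq:section}
\A\cap\iota(\R^\Nd)=\iota(Z),\qquad\text{and}\qquad\sum_{v\in\Nd}x_v=1\ \text{ on }\A.
\end{equation}
From now on we identify $Z$ and $\Gamma$ with their images in $\A$.

It remains to choose a scalar product on $W$. Start from one for which every edge is shorter than its prescribed length. For each edge $e$ with middle node $w_3$, add a term $t_e\,dx_{w_3}^2$ with $t_e\geq0$. The coordinate $x_{w_3}$ is non-constant on $e$, and zero on all other edges. So this term changes only the length of $e$, which increases continuously to infinity with $t_e$. We fix the $t_e$ so that all edges have their prescribed lengths.

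\subsection{The group}

Let $\mathfrak i_s$ be the ideal of the Lie algebra of $\F_s(W)$ generated by the homogeneous components of $\log S_s(\omega)$, where $\omega$ runs over the closed edge paths of $\Gamma$. It is graded, and it has no component of degree one because the $\omega$ are closed. Thus
\[
G_s=\F_s(W)/\exp(\mathfrak i_s)
\]
is a Carnot group with first layer $W$. Closed edge paths lift to closed curves in $G_s$. Hence $\Gamma\subset\A$ has a horizontal lift $\Phi_s:\Gamma\to G_s$, which is injective and has unit speed on the edges. For a vertex $a$, horizontal curves from $\Phi_s(a)$ correspond to curves in $\A$ from $a$, with the same control and the same length.

\begin{definition}
An affine map $A:\A\to\R^k$ is a \emph{probe} if $A(\Gamma)$ is contained in a tree made of finitely many polynomial arcs.
\end{definition}

\begin{lemma}\label{l:probe}
Let $\gamma$ be an edge path from $a$ to $b$. Let $\sigma$ be a Lipschitz curve in $\A$ from $a$, whose lift joins $\Phi_s(a)$ to $\Phi_s(b)$. Then $\sigma$ ends at $b$, and $S_s(A\sigma)=S_s(A\gamma)$ for every probe $A$.
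\end{lemma}

\begin{proof}
The elements $S_s(\sigma)$ and $S_s(\gamma)$ have the same image in $G_s$, and the first layer gives the first claim. If $\omega$ is a closed edge path, then $A\omega$ is a piecewise polynomial loop in a tree. After subdividing the tree, it is a closed edge path, which reduces to a point by cancelling backtracks. So $S_s(A\omega)=1$ by (S1). The homomorphism in (S2) is graded, hence it kills each homogeneous component of $\log S_s(\omega)$. It therefore factors through $G_s$.
\end{proof}

The first examples are the \emph{moment probes}. For a linear form $f$ on $\R^\Nd$, let
\[
A_f=\big(\widehat f,\widehat{f^2},\dots,\widehat{f^m}\big).
\]
This map sends $Z$ into the moment curve $\{(t,t^2,\dots,t^m)\mid t\in\R\}$, so it is a probe. For the same reason, each pair $(\widehat f,\widehat{f^k})$ with $k\leq m$ is a probe.

\subsection{Limits of competitors}

Fix distinct vertices $a,b$, and let $L=d_\Gamma(a,b)$. In the next two lemmas, $\sigma:[0,L]\to\A$ is a $1$-Lipschitz curve from $a$ to $b$, and $K=\sigma^{-1}(Z)$.

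\begin{lemma}\label{l:flow}
Assume that
\begin{equation}\label{eq:flow}
\int_K\frac d{dt}\varphi(\sigma(t))\,dt=\varphi(b)-\varphi(a),\qquad\forall\,\varphi\in C^1(\A).
\end{equation}
Then $\sigma$ is a shortest path of $\Gamma$, with unit speed.
\end{lemma}

\begin{proof}
Let $g$ be the distance from $a$ in the length metric of $Z$. The rays give no shortcuts, so $g(b)=L$. Outside a finite set $\Sigma$, the set $Z$ is a smooth curve and $g$ is smooth on it. Given $\varepsilon>0$, take a smooth $1$-Lipschitz function $\zeta:\R\to\R$, locally constant near $g(\Sigma)$, with $\zeta(L)-\zeta(0)\geq L-\varepsilon$. By a partition of unity, $\zeta\circ g$ extends to a function $\varphi\in C^1(\A)$.

Almost every $t\in K$ is an accumulation point of $K$ at which $\sigma$ is differentiable. If $\sigma(t)\in\Sigma$, then $\varphi\circ\sigma$ is constant on $K$ near $t$. Otherwise $\dot\sigma(t)$ is tangent to $Z$. In both cases $\frac d{dt}\varphi(\sigma(t))\leq1$, and \eqref{eq:flow} gives $|K|\geq L-\varepsilon$. Since $\varepsilon$ is arbitrary and $K$ is closed, $K=[0,L]$. Thus $\sigma$ is a $1$-Lipschitz curve in $Z$ which joins $a$ to $b$ in time $L$.
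\end{proof}

\begin{lemma}\label{l:moment}
Let $\gamma$ be an edge path from $a$ to $b$. Assume that
\begin{equation}\label{eq:moments}
\int_\sigma Q(A_f)\,d\widehat f=\int_\gamma Q(A_f)\,d\widehat f
\end{equation}
for all linear forms $f$ and all polynomials $Q$ on $\R^m$. Then \eqref{eq:flow} holds.
\end{lemma}

\begin{proof}
For fixed $f$, the two sides of \eqref{eq:moments} are the integrals of $Q$ against compactly supported signed measures on $\R^m$. These measures coincide by the Weierstrass theorem. So \eqref{eq:moments} holds for all locally bounded Borel functions $Q$.

Let $z\in\A\setminus Z$. By \eqref{eq:section} we have $z\neq\iota(x(z))$. The $k$-th powers of linear forms span the homogeneous polynomials of degree $k$. Hence, for some $k\leq m$, the polynomial function
\[
f\mapsto\widehat{f^k}(z)-f(x(z))^k
\]
is not identically zero, and $A_f(z)$ is off the moment curve for almost every $f$. By Fubini's theorem, for almost every $f$, the set of times at which $A_f\sigma$ lies on the moment curve is $K$, up to a null set.

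For such an $f$ and any integer $k\geq1$, let $Q(\xi)=k\xi_1^{k-1}$ on the moment curve and $Q=0$ elsewhere. Then \eqref{eq:moments} becomes \eqref{eq:flow} for $\varphi=f^k\circ x$. By continuity this holds for all $f$. By linearity and approximation, \eqref{eq:flow} holds for $\varphi=\psi\circ x$ with any $\psi\in C^1(\R^\Nd)$. Finally, every $\varphi\in C^1(\A)$ agrees on $Z$ with such a function: extend $\varphi$ to the target space of $\iota$, and take $\psi=\varphi\circ\iota$. Two Lipschitz functions of time which agree on $K$ have the same derivative almost everywhere on $K$, and the lemma follows.
\end{proof}

\subsection{Probes along a legal path}

Consider a legal shortest path between two distinct vertices. It is simple and, being legal, the strings of its edges overlap to form a sequence of distinct nodes $v_0,\dots,v_{n+1}$, which we call \emph{path nodes}. They are the nodes $p^\pm$ of its vertices and the nodes $w_i$ of its edges. Let $P_j$ be the parabola of $(v_{j-1},v_j,v_{j+1})$, and set
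\[
\bar x(\theta)=P_j\left(\theta-j+\tfrac12\right),\qquad|\theta-j|\leq\tfrac12,\quad j=1,\dots,n.
\]
We extend $\bar x$ to $\R$ by continuing the first and the last parabola. Since $P_j'(1)=v_{j+1}-v_j=P_{j+1}'(0)$, the curve $\gamma=\iota\circ\bar x$ is a spline in $\A$. Our path is its restriction to $[\frac12,n+\frac12]$. The function $\vartheta=\sum_jj\,x_{v_j}$ satisfies $\vartheta(\gamma(\theta))=\theta$. Let $J=[0,n+1]$.

\begin{lemma}\label{l:cut}
There are finitely many probes $A_j:\A\to\R^2$ and splines $c_j$ which satisfy conditions \textup{(a)} and \textup{(b)} of Section \ref{s:spline} for $\gamma$.
\end{lemma}

\begin{proof}
We use three families of probes. In the first two, $\tau=\sum_v\lambda(v)x_v$ for suitable labels $\lambda(v)\in\R$.

\smallskip
\emph{1. Nodes off the path.} Let $w$ be a node which is not a path node. We look for a probe $(\tau,x_w)$ with $\lambda(v_j)=j$. The arcs of the triples not containing $w$ are sent into the horizontal axis, whatever the labels are. So only the nodes sharing a triple with $w$ matter.

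If $w$ is not linked to a path node, then \eqref{eq:string} shows that at most one path node shares a triple with $w$. We can thus give a common label to all the nodes of the triples containing $w$. Their arcs are then sent into a single vertical line.

Otherwise, up to reversal, $w=w_1$ in a string \eqref{eq:string} where $p^\pm$ are path nodes and $w_1,\dots,w_5$ are not. We set
\[
\lambda(w_1)=\lambda(w_2)=\lambda(p^\epsilon),\qquad\lambda(w_3)=\lambda(p^{-\epsilon}).
\]
Three triples contain $w$. The first is sent to an arc rising from the axis to the point $(\lambda(p^\epsilon),\frac12)$. The second goes vertically from this point up to height $\frac34$ and back. The third retraces the first.

In both cases the image of $\Gamma$ lies in a tree. Along $\gamma$ we have $\tau=\theta$ and $x_w=0$, so (a) holds with $c=0$.

\smallskip
\emph{2. Nodes on the path.} Fix $i\in\{1,\dots,n\}$. We look for a probe $(\tau,y)$ with
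\[
\lambda(v_j)=j-i,\qquad y=\sum_v\lambda(v)_+\,x_v,
\]
where $\lambda_+=\max(\lambda,0)$. If the vertex $p$ is not on the path, set $\lambda(p^\pm)=1$. Then, for every vertex $p$, the labels $\lambda(p^+)$ and $\lambda(p^-)$ do not have strictly opposite signs, and their sum has a sign $\operatorname{sg}(p)\in\{-1,1\}$. On the string \eqref{eq:string} of an edge which is not on the path, set
\[
\lambda(w_1)=\lambda(w_2)=\operatorname{sg}(p),\quad\lambda(w_3)=\frac{\operatorname{sg}(p)+\operatorname{sg}(q)}2,\quad\lambda(w_4)=\lambda(w_5)=\operatorname{sg}(q).
\]
With these choices, two linked nodes never both have label $0$. Moreover the labels of each triple are all $\geq0$, or all $\leq0$, or equal to $(-1,0,1)$ up to reversal. In the first case the arc is sent into the half-line $\{y=\tau>0\}$, and in the second into $\{y=0,\ \tau<0\}$. In the third case it is sent onto the arc $(t-\frac12,\frac12t^2)$, $t\in[0,1]$, which meets these two disjoint half-lines only at its ends. So the image of $\Gamma$ lies in a tree. Along $\gamma$ we have $\tau=\theta-i$, and (a) holds for the spline $c_i$ defined by
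\[
c_i(\theta-i)=\sum_j(j-i)_+\,\bar x_{v_j}(\theta).
\]

\smallskip
\emph{3. Higher monomials.} The linear forms $f$ with $(f\circ\bar x)'>0$ on $J$ make up an open set, which contains $\vartheta$. We can therefore choose finitely many of them whose $k$-th powers span the homogeneous polynomials of degree $k$, for each $k\leq m$. The probes $(\widehat f,\widehat{f^k})$ satisfy (a) with $c(\tau)=\tau^k$.

\smallskip
We now check (b). Let $z$ lie in a bounded subset of $\A$, and let $\Delta$ be the sum of $|D_j(z)|$ over all these probes. Write $\theta=\vartheta(z)$ and $\xi=x(z)-\bar x(\theta)$. The first family gives $|\xi_w|=|x_w(z)|\leq\Delta$ for every node $w$ off the path. By \eqref{eq:section} and the definition of $\theta$,
\[
\sum_j\xi_{v_j}=O(\Delta),\qquad\sum_jj\,\xi_{v_j}=0.
\]
For the $i$-th probe of the second family we have $\tau(z)=\theta-i+O(\Delta)$. Since $c_i$ is locally Lipschitz, we obtain
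\[
\sum_j(j-i)_+\,\xi_{v_j}=O(\Delta),\qquad i=1,\dots,n.
\]
These $n+2$ relations form a triangular system in $\xi_{v_0},\dots,\xi_{v_{n+1}}$, with ones on the diagonal. Hence $\xi=O(\Delta)$. The third family gives $z-\iota(x(z))=O(\Delta)$, and so $z-\gamma(\theta)=O(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:track}, first statement]
We show that $\Phi_s$ is a realization for all large $s$. Fix a legal pair $a,b$, and let $L=d_\Gamma(a,b)$. There are finitely many pairs, and the images of the shortest paths have length $L$. So it suffices to prove that, for all large $s$, every unit-speed horizontal curve from $\Phi_s(a)$ to $\Phi_s(b)$ of length at most $L$ is the image of a shortest path.

Suppose that this fails for infinitely many $s$, and let $\sigma_s$ be the corresponding curves in $\A$. We extend them to $[0,L]$ by letting them rest at $b$. Up to a subsequence, they converge uniformly to a $1$-Lipschitz curve $\sigma$, and $\dot\sigma_s\to\dot\sigma$ weakly in $L^2$. By Lemma \ref{l:probe} and (S3), each identity \eqref{eq:moments} holds for $\sigma_s$ when $s$ is large, and it passes to the limit. By Lemmas \ref{l:moment} and \ref{l:flow}, $\sigma$ is a shortest path of $\Gamma$ with unit speed. It is legal by assumption.

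Let $\gamma$, $\vartheta$, $J$ and $T$ be associated with this path as above. Since $|\dot\sigma_s|\leq1=|\dot\sigma|$, the convergence of $\dot\sigma_s$ is strong in $L^2$. Moreover $\vartheta(\sigma_s)$ takes values in $J$ for large $s$, and $T(\vartheta(\sigma_s))$ converges uniformly to $T(\vartheta(\sigma))=\dot\sigma$. Hence the quantity $E$ of Proposition \ref{p:local} tends to zero. By Lemmas \ref{l:cut} and \ref{l:probe}, that proposition applies to $\sigma_s$ for large $s$. It gives $\sigma_s=\sigma$, a contradiction.

Finally, the second derivative of $\bar x$ jumps at $\theta=\frac32$, from $v_0-2v_1+v_2$ to $v_1-2v_2+v_3$. As $\theta$ is an affine coordinate along the path, with positive derivative, the unit-speed parametrization is not $C^2$. So the corresponding geodesic is not normal.
\end{proof}

\section{Normal geodesics with prescribed branching}\label{s:normal}

Once analyticity is given up, the branching of normal geodesics discovered in \cite{MR} is enough to realize every track. The proof is shorter, because each path can be given its own smooth calibration.

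\begin{proof}[Proof of Theorem \ref{t:track}, second statement]
Let $B$ be the convolution of $(1-|t|)_+$ with an even smooth probability density which is positive exactly on $(-\frac12,\frac12)$. Then $B$ is smooth and positive exactly on $(-\frac32,\frac32)$, and
\[
\sum_{j\in\mathbb Z}B(\theta-j)=1,\qquad\sum_{j\in\mathbb Z}jB(\theta-j)=\theta.
\]
We repeat the construction of Section \ref{s:draw}, replacing \eqref{eq:parabola} by the arc
\[
B\left(t+\tfrac12\right)v+B\left(t-\tfrac12\right)v'+B\left(t-\tfrac32\right)v'',\qquad t\in[0,1].
\]
This time we take $\A=\R^\Nd$ and $Z=\Gamma$, and choose the scalar product as before. Lemma \ref{l:flow} remains valid, with the same proof. A legal shortest path $\gamma$ is now the smooth arc $\theta\mapsto\sum_jB(\theta-j)v_j$, along which $\vartheta=\theta$. Let $T(\theta)$ be its unit tangent.

For each such $\gamma$, take a smooth one-form $\beta_\gamma$ on $\A$ equal to $\langle T(\vartheta),\cdot\,\rangle$ near $\gamma$. Extend $\gamma$ to a spanning tree of $\Gamma$. By modifying $\beta_\gamma$ near the midpoints of the remaining edges, we arrange that its integral on every closed edge path is zero. Let $\beta_1,\beta_2,\dots$ list first these finitely many forms, and then a uniformly dense sequence in the space of smooth one-forms with compact support in $\A\setminus\Gamma$.

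On $M_s=\A\times\R\times\R^s\times\R^s$, with coordinates $(x,\xi,\eta,z)$, consider the distribution
\[
dz_i=\beta_i+\frac1s\,\xi\,d\eta_i,\qquad i=1,\dots,s,
\]
with the metric $|dx|^2+d\xi^2+|d\eta|^2$. The lifts of $\partial_\xi$ and $\partial_{\eta_i}$ have bracket $s^{-1}\partial_{z_i}$, so the structure has step two. Its balls are bounded in coordinates, so it is complete. All the $\beta_i$ have zero integral on closed edge paths. Hence $\Gamma$ has a horizontal lift $\Phi_s$ with $\xi=0$ and $\eta=0$.

Fix a legal pair $a,b$ with $d_\Gamma(a,b)=L$. As in Section \ref{s:carnot}, suppose that for infinitely many $s$ there is a unit-speed horizontal curve from $\Phi_s(a)$ to $\Phi_s(b)$, of length at most $L$, which is not the image of a shortest path. Let $\sigma_s$ be its projection to $\A$. Its projection to the $(\xi,\eta)$-space is a loop at the origin, whose length we call $r_s$. For every edge path $\gamma$ from $a$ to $b$ and every $i\leq s$,
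\begin{equation}\label{eq:smooth}
\ell(\sigma_s)^2+r_s^2\leq L^2,\qquad\left|\int_{\sigma_s}\beta_i-\int_\gamma\beta_i\right|\leq\frac{r_s^2}s.
\end{equation}
Up to a subsequence, $\sigma_s$ converges uniformly on $[0,L]$ to a $1$-Lipschitz curve $\sigma$. By \eqref{eq:smooth}, every one-form with compact support in $\A\setminus\Gamma$ has zero integral on $\sigma$. In other words, the image under $\sigma$ of the vector measure $\dot\sigma\,dt$ vanishes outside $\Gamma$. This gives \eqref{eq:flow}, and so $\sigma$ is a legal shortest path $\gamma$.

For large $s$, the curve $\sigma_s$ stays in the region where $\beta_\gamma=\langle T(\vartheta),\cdot\,\rangle$. Therefore
\[
\ell(\sigma_s)\geq\int_{\sigma_s}\beta_\gamma\geq L-\frac{r_s^2}s.
\]
If also $s>2L$, squaring and using \eqref{eq:smooth} gives $(1-2L/s)r_s^2\leq0$, that is $r_s=0$. Then equality holds above, so $\dot\sigma_s=T(\vartheta(\sigma_s))$ and $\sigma_s=\gamma$, a contradiction. Thus $\Phi_s$ is a realization for all large $s$. Its minimizing geodesics are normal because the step is two.
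\end{proof}

\end{document}
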